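# Wedge-Airy Distributions: From a Brownian Area in a Wedge to the Maximal Height of KPZ Interfaces with Free Ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal height $h_m$ of a stationary one dimensional interface, measured from its spatial average, follows the Airy distribution on a ring and the $F$-Airy distribution for an Edwards-Wilkinson interface with free ends. Majumdar and Comtet, who found these laws, left open the Kardar-Parisi-Zhang (KPZ) interface with free ends. We determine its scaling law for large size $L$. It belongs to a family of distributions labelled by the angle $\theta$ of a wedge: $\theta=0,\pi$ give the Airy law, $\theta=\pi/2$ gives the $F$-Airy law, and $\theta=\pi/4,\,3\pi/4$ give the KPZ law for the two signs of the nonlinearity. For every angle we derive an exact recursion for all the moments, which determine the distribution. For positive nonlinearity the first two are $2/\sqrt\pi-\sqrt\pi/4$ and $8\sqrt2-173/16$. We also obtain both tails to leading exponential order. Finally, once the end-to-end tilt is subtracted, the maximal relative height of the free KPZ interface is exactly Airy distributed for every $L>0$.

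## I. INTRODUCTION

For a random curve $H(\tau)$ on the unit interval, the maximal relative height (MRH) is
$$h=\max_\tau H(\tau)-\overline H,\qquad \overline H=\int_0^1H(\tau)\,d\tau. \tag{1}$$
If $H$ is a Brownian bridge, $h$ has the law of the area under a Brownian excursion. This is the Airy distribution [1,2], with
$$\langle e^{-\lambda h}\rangle=\lambda\sqrt{2\pi}\sum_{k\ge1}e^{-2^{-1/3}\alpha_k\lambda^{2/3}}, \tag{2}$$
where the $-\alpha_k$ are the zeros of the Airy function. If $H$ is a free Brownian motion, $h$ has the $F$-Airy distribution, whose Laplace transform is a weighted sum of the same exponentials.

Majumdar and Comtet [1] showed that the first law describes stationary Edwards-Wilkinson (EW) and KPZ interfaces with periodic boundaries, and that the second describes the EW interface with free boundaries. Later work extended the Airy law to solid-on-solid models [3] and sharpened its tails [4]. It also treated $1/f^\alpha$ signals, partial spatial averages and disordered elastic lines [5]. See [6] for a review.

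The KPZ interface with free boundaries was posed as an open problem in [1], because its stationary measure was unknown. That measure has since been found [7,8,9]. It is not Gaussian. On large scales the profile becomes a Brownian motion plus an independent Brownian excursion [8,10], as in the open exclusion process [11]. To our knowledge the MRH of this profile has not been computed. The path integral of [1] now leads to a particle in a *wedge* under a linear potential, and the separation of variables that produces sums like Eq. (2) is lost unless the wedge has a right angle.

We solve the problem for the whole family
$$H(\tau)=B(\tau)\sin\theta+X(\tau)\cos\theta, \tag{3}$$
where $B$ is a Brownian motion and $X$ an independent excursion. We call the law of $h$ the wedge-Airy distribution of angle $\theta$. It contains both laws of [1]. At $\theta=\pi/2$ it is the $F$-Airy law. At $\theta=\pi$, $h$ is the excursion area itself, and at $\theta=0$ it has the same law by Vervaat's construction [12]. The results and the plan of the paper are as follows.

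1. In Section II we obtain all the moments of $h$ for $0<\theta<\pi$, with $X$ either an excursion or a meander. Each order needs one quadrature, which can be done in closed form when $\theta/\pi$ is rational. We also find the tails. This section does not use interfaces.
2. Section III states the known facts about the open KPZ equation that we need.
3. Section IV-A gives the large $L$ law of the KPZ maximal height for all nonnegative boundary parameters and both signs of the nonlinearity.
4. Section IV-B shows that, on a line of boundary parameters containing the free case, removing the tilt restores the Airy law exactly at every $L$.
5. Section V lists what remains open. Two calculations are placed in appendices.

Measuring heights from a ceiling is the idea of [1], and the use of first-passage areas to reach Airy moments follows [13]. We solve the resulting equations by the kernel method for quadrant processes [14], a relative of Malyuzhinets' method for diffraction by a wedge [15].

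## II. THE MAXIMAL RELATIVE HEIGHT AND THE AREA IN A WEDGE

Fix $0<\theta<\pi$ and write $s=\sin\theta$, $c=\cos\theta$. We treat two cases together. For $\kappa=0$, $X$ in Eq. (3) is an excursion. For $\kappa=1$, it is a meander run backwards, so that it ends at zero. Define
$$M=\max H-H(0),\qquad \mu_n=\langle h^n\rangle,\qquad \nu_n=\langle (h-M)^n\rangle=\langle (H(0)-\overline H)^n\rangle .$$
On an interval of length $t$, both $h$ and $M$ are multiplied by $\sqrt t$.

Since $h\le2\max|H|$, its tail has a Gaussian bound. The series $\langle e^{-\lambda h}\rangle=\sum_n(-\lambda)^n\mu_n/n!$ therefore converges for all complex $\lambda$, and the moments determine the law.

### A. Mapping to an exit problem

Let $X$ now be a free Brownian motion started at $x>0$. Keep $H=sB+cX$, and let $Y(t)=y-[H(t)-H(0)]$ be the distance to a ceiling placed at $y>0$. The pair $(Y,X)$ is a planar Brownian motion with generator $\Delta/2$, where
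$$\Delta=\partial_y^2+\partial_x^2-2c\,\partial_x\partial_y .$$
The linear map that makes it isotropic turns the quadrant $x,y>0$ into a wedge of angle $\theta$.

Let $T$ be the exit time from the quadrant and $A=\int_0^TY\,dt$. Define
$$\Psi_n(y,x)=E\Big[e^{-T/2}\frac{(A/2)^n}{n!};\,X(T)=0\Big],\qquad \hat\Psi_n(p,q)=\int_0^\infty\!\!\int_0^\infty e^{-py-qx}\,\Psi_n\,dy\,dx. \tag{4}$$
We have $\Psi_0\le e^{-x}$, and the Cauchy-Schwarz inequality then gives $\Psi_n\le C_n(1+y)^ne^{-x/2}$. The transforms thus exist for ${\rm Re}\,p>0$, ${\rm Re}\,q\ge0$.

The first zero of $X$ occurs at a time $t$ with density $f_x(t)=x(2\pi t^3)^{-1/2}e^{-x^2/2t}$. Given $t$, $X$ is a three dimensional Bessel bridge from $x$ to $0$. We write $\langle\cdot\rangle_{x,t}$ for the average over this bridge and $B$. The exit occurs at time $t$ exactly when $y>M$, and then $A=t(y-M+h)$. Integrating over $y$ gives
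$$\hat\Psi_n=\int_0^\infty\! dt\,e^{-t/2}\Big(\frac t2\Big)^n\!\int_0^\infty\! dx\,e^{-qx}f_x(t)\,\langle S_n\rangle_{x,t},\qquad S_n=e^{-pM}\sum_{j=0}^n\frac{h^{n-j}}{(n-j)!\,p^{j+1}}. \tag{5}$$

At $q=0$ the starting point $x$ has the Rayleigh weight, so $X$ is a reversed meander. As $q\to\infty$, the probability density $q^2xe^{-qx}$ concentrates at $x=0$, so $X$ becomes an excursion. For $n\ge1$ this limit passes under the integral by dominated convergence. We therefore set
$$\Phi_n(p)=\lim_{q\to\infty}q^2\hat\Psi_n(p,q)\quad(\kappa=0,\ n\ge1),\qquad \Phi_n(p)=\hat\Psi_n(p,0)\quad(\kappa=1,\ n\ge0). \tag{6}$$
In both cases, with an average over paths of duration $t$,
$$\Phi_n(p)=\frac1{\sqrt{2\pi}}\int_0^\infty dt\;t^{\kappa-3/2}e^{-t/2}\Big(\frac t2\Big)^n\langle S_n\rangle_t. \tag{7}$$

Because $M/\sqrt t$ has a Gaussian tail, $\Phi_n$ is meromorphic near $p=0$. By the binomial theorem, the coefficient of $p^{-1}$ in $S_n$ is $(h-M)^n/n!$, and that of $p^0$ is $[(h-M)^{n+1}-h^{n+1}]/(n+1)!$. Scaling out $t$, we get the corresponding Laurent coefficients of $\Phi_n$:
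$$[p^{-1}]\Phi_n=\frac{2^{\kappa+\frac{n-1}2}\,\Gamma(\kappa+\frac{3n-1}2)}{\sqrt{2\pi}\;n!}\,\nu_n,\qquad [p^{0}]\Phi_n=\frac{2^{\kappa+\frac n2}\,\Gamma(\kappa+\frac{3n}2)}{\sqrt{2\pi}\,(n+1)!}\,(\nu_{n+1}-\mu_{n+1}). \tag{8}$$
The $\Phi_n$ thus give every moment except the mean for $\kappa=0$, which we compute directly below.

### B. A functional equation

Let $G\phi=\frac12E\int_0^Te^{-t/2}\phi(Y(t),X(t))\,dt$. This is the inverse of $1-\Delta$ with absorbing sides, and it is symmetric with respect to $dy\,dx$. If $A_t=\int_t^TY$, then $A^n/n!=\int_0^TY(t)A_t^{n-1}dt/(n-1)!$. The Markov property therefore gives $\Psi_n=G[y\Psi_{n-1}]$ for $n\ge1$.

For $\phi=e^{-py-qx}$ we have $(\Delta-1)\phi=Q\phi$, where
$$Q=p^2+q^2-2c\,pq-1 .$$
Itô's formula gives $Q\,G\phi=E[e^{-T/2}\phi(Y(T),X(T))]-\phi$. Multiplying by $y\Psi_{n-1}$, integrating and using the symmetry of $G$, we find
$$Q\,\hat\Psi_n(p,q)=\partial_p\hat\Psi_{n-1}(p,q)+a_n(p)+b_n(q),\qquad n\ge1. \tag{9}$$
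Here
$$a_n(p)=\iint y\Psi_{n-1}\,E[e^{-T/2-pY(T)};X(T)=0]\,dy\,dx,$$
and $b_n(q)$ is the analogous contribution of exits through $Y=0$. In both terms the expectation decays exponentially in $y$, so the integrals converge.

The functions $a_n$ and $b_n$ are Laplace transforms of positive measures. They are analytic in the right half plane. They vanish as the real part of the argument tends to infinity, because the path never hits the corner. Letting $q\to\infty$ in Eq. (9) shows that $\Phi_n=a_n$ for the excursion.

The function $\Psi_0$ solves $\Delta\Psi_0=\Psi_0$, with value $1$ on $x=0$ and $0$ on $y=0$. Its gradient is $O(1/r)$ at small distance $r$ from the corner. We apply Green's formula to $\Psi_0$ and the test function $e^{-py-qx}-e^{-y-x}$, which vanishes at the corner. This gives
$$Q\,\hat\Psi_0(p,q)=\frac qp+a_0(p)+b_0(q). \tag{10}$$
Up to a constant, $a_0(p)=\int_0^\infty(e^{-py}-e^{-y})\,\partial_x\Psi_0(y,0)\,dy$, and similarly for $b_0$. Both are analytic in the right half plane and grow at most logarithmically in sectors inside it.

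### C. Exact solution

The unknown functions are fixed by the vanishing of the right hand sides of Eqs. (9) and (10) on the curve $Q=0$. This curve is parametrized by
$$p=\frac{\cosh\xi}{s},\qquad q=\frac{\cosh\eta}{s},\qquad \xi=\zeta-\frac{i\theta}2,\qquad \eta=\zeta+\frac{i\theta}2. \tag{11}$$
For real $\zeta$, both $p$ and $q$ have positive real part, since $\theta<\pi$. Hence
$$a_n(p)+b_n(q)=g_n(\zeta),\qquad g_0=-\frac qp,\qquad g_n=-\partial_p\hat\Psi_{n-1}\quad(n\ge1). \tag{12}$$

The map $w=\cosh(\pi\xi/\theta)$ sends the strip $|{\rm Im}\,\xi|<\theta/2$, with $\xi$ and $-\xi$ identified, onto the half plane ${\rm Re}\,w>0$. So $a_n=\alpha(w)$ with $\alpha$ analytic there. In the same way $b_n=\beta(\cosh(\pi\eta/\theta))$. With $\sigma=\sinh(\pi\zeta/\theta)$, Eq. (12) becomes
$$\alpha(-i\sigma)+\beta(i\sigma)=g_n .$$

For $n\ge1$, $\alpha$ and $\beta$ vanish at infinity and $g_n=O(e^{-3|\zeta|})$. We integrate against $d\sigma/[2\pi(w+i\sigma)]$, closing the contour for each term on the side where it is analytic. The first term gives $\alpha(w)$ and the second gives zero. Therefore, for $|{\rm Im}\,\xi|<\theta/2$,
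$$a_n\Big(\frac{\cosh\xi}{s}\Big)=\frac1{2\theta}\int_{-\infty}^\infty\frac{g_n(\zeta)\,\cosh(\pi\zeta/\theta)\,d\zeta}{\cosh(\pi\xi/\theta)+i\sinh(\pi\zeta/\theta)}. \tag{13}$$
The formula for $b_n$ has $\eta$ and $-i$ in place of $\xi$ and $i$. Values outside the strip follow by analytic continuation.

For $n=0$ the same argument applies to differences $a_0(p)-a_0(p')$, whose kernel decays as $\sigma^{-2}$, and likewise to $b_0$. Equation (12) then fixes the constant in $a_0+b_0$.

It remains to express $g_{n+1}$ through known functions. Let $D_n^j$ be the value of $\partial_p^j\hat\Psi_n$ on the curve (11), where $\partial_pQ=-2i\sinh\eta$. Differentiating Eqs. (9) and (10) $j+1$ times in $p$ gives
$$-2i(j+1)\sinh\eta\;D_n^j+j(j+1)D_n^{j-1}=D_{n-1}^{j+2}+a_n^{(j+1)}(p),\qquad g_{n+1}=-D_n^1, \tag{14}$$
where $D_{-1}^{j+2}$ stands for $\partial_p^{j+1}(q/p)$.

Equations (8), (13) and (14) are our main result. Starting from $g_0=-q/p$, they give $a_0,a_1,\dots$ in turn, and hence the moments. For the meander one also sets $q=0$ in Eqs. (9) and (10).

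**Closed form at rational angles:** Let $\theta=\pi j/l$ with integers $j,l$. Let $\mathcal R$ be the set of finite sums of terms $\pi^k\zeta^mR(e^{\zeta/j})$. Here $k\in\mathbb Z$, $m\ge0$, and $R$ is rational with algebraic coefficients and poles only at roots of unity, $0$ or $\infty$. This set contains $g_0$. It is stable under the operations in Eq. (14), under $\zeta\to-\zeta$, and under shifts by rational multiples of $i\pi$.

If $g_n\in\mathcal R$, the integrand of Eq. (13) is a sum of terms $\zeta^mP(\zeta)$, with $P$ decaying and of period $2\pi ij$. We shift the contour slightly if a separate term has a real pole. Choose a polynomial $\Pi$ with $\Pi(\zeta)-\Pi(\zeta+2\pi ij)=\zeta^m$. Then $\int\zeta^mP\,d\zeta$ is $2\pi i$ times the finite sum of the residues of $\Pi P$ in one period. The poles lie in $i\pi\mathbb Q$ and $\pm\xi+i\pi\mathbb Q$, so the result belongs to $\mathcal R$ as a function of $\xi$.

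By induction all $a_n$ and $b_n$ lie in $\mathcal R$. Every moment is therefore a polynomial in $\pi^{\pm1/2}$ with algebraic coefficients, computable in finitely many algebraic steps.

For $\theta=\pi/4$ the starting functions are
$$a_0=\frac{2\sqrt2}{\pi}\,\xi\coth2\xi,\qquad b_0=-\frac1{\sqrt2}\Big(1+\frac1{\cosh2\eta}\Big)-\frac{2\sqrt2}{\pi}\,\eta\tanh2\eta. \tag{15}$$
Indeed, they are even and analytic in the strip, grow linearly in $\xi$ and $\eta$, and sum to $-q/p$ when $\xi=\eta-i\pi/4$.

**The first moments:** For the excursion, $\langle M\rangle$ follows from an exit probability, in the spirit of the convex hull calculations of [16]. The probability of leaving through $Y=0$ is the polar angle of the starting point, measured from the side $x=0$, divided by $\theta$. As $x\to0$ it behaves as $xs/(\theta y)$. It also equals
$$\int_0^\infty f_x(t)\,{\rm Prob}_{x,t}(M>y)\,dt\simeq\frac{2x\langle M\rangle}{\sqrt{2\pi}\,y}.$$
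Hence $\langle M\rangle=\sqrt{\pi/2}\,s/\theta$. Since $\nu_1=-c\sqrt{\pi/8}$,
$$\mu_1=\sqrt{\frac\pi2}\left(\frac{\sin\theta}{\theta}-\frac{\cos\theta}2\right). \tag{16}$$
This gives $\sqrt{\pi/8}$ at $\theta=0,\pi$ and $\sqrt{2/\pi}$ at $\theta=\pi/2$, in agreement with [1].

Appendix A carries out the first step of the recursion at $\theta=\pi/4$, with the result
$$\mu_2=8\sqrt2-\frac{173}{16}. \tag{17}$$

For the meander at $\theta=\pi/4$, Eq. (15) gives $b_0(0)=0$, so $\Phi_0=a_0(p)/(p^2-1)=1/p-\sqrt2/\pi+O(p)$. The mean endpoint and mean area of the meander [2] give $\nu_1=\sqrt\pi/8$. Equation (8) then yields $\mu_1=1/\sqrt\pi+\sqrt\pi/8$.

**Asymptotic tails:** We take $X$ to be an excursion. As $z\to\infty$,
$$\ln{\rm Prob}(h>z)\sim-\frac{z^2}{2V},\qquad V=\begin{cases}s^2/3,&\pi/4\le\theta\le\pi/2,\\[2pt] s^2/3+c^2/12,&\pi/2\le\theta<\pi.\end{cases} \tag{18}$$

The lower bound follows in both cases from $h\ge H(1)-\overline H=s[B(1)-\overline B]-c\overline X$. The first term is Gaussian with variance $s^2/3$. It is independent of $\overline X\ge0$, whose logarithmic tail is $-6z^2$ [4].

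For the upper bound, note that $B(\tau)-\overline B$ has variance $\frac13-\tau(1-\tau)$. When $c\le0$ we have $h\le s\max(B-\overline B)+|c|\overline X$. Borell's inequality for the first term, together with independence, gives Eq. (18).

When $0\le c\le s$, write $X=|\mathbf b|$ with $\mathbf b$ a three dimensional Brownian bridge. Then $h$ is at most the supremum, over $\tau$ and unit vectors $\mathbf n$, of $s[B(\tau)-\overline B]+c\,\mathbf n\cdot\mathbf b(\tau)$. This Gaussian process has variance $s^2/3-(s^2-c^2)\tau(1-\tau)\le s^2/3$, and Borell's inequality applies again.

As $z\to0$, the angle drops out:
$$\ln{\rm Prob}(h<z)\sim-\frac{2\alpha_1^3}{27z^2}. \tag{19}$$
By de Bruijn's Tauberian theorem [17], this is equivalent to $\ln\langle e^{-t^{3/2}h}\rangle\sim-E_1t$, with $E_1=2^{-1/3}\alpha_1$. Now $t^{3/2}h$ is distributed as the area between a curve of duration $t$ and its maximum.

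Restricting the curve to $[1,t-1]$ can only decrease this area. On that interval the excursion is a killed Brownian motion with end weights $f_{X(1)}(1)f_{X(t-1)}(1)$, divided by a constant times $t^{-3/2}$. Its increments therefore have density at most $Ct^{3/2}$ with respect to the Wiener measure. The $F$-Airy transform [1] then gives an upper bound $e^{-E_1t}$ times a power of $t$.

For the lower bound we use the identity
$$\langle e^{-t^{3/2}h}\rangle=t\int_0^\infty dy\,\Big\langle e^{-\int_0^tY};\,Y>0\Big\rangle_t .$$
Under the free measure, $W=(X+cY)/s$ is a Brownian motion independent of $Y$. On $[1,t-1]$ keep only paths with $0<Y<R$ and $sW>R$, which ensures $X>0$. Require both endpoints of this portion to lie in a fixed small closed square inside that region. The first and last units of time then contribute factors bounded below.

The constraint on $W$ costs a power of $t$. The motion $Y$ contributes $e^{-E_1(R)t}$ up to a constant, where $E_1(R)$ is the lowest Dirichlet eigenvalue of $-\frac12\partial_y^2+y$ on $(0,R)$. Since $E_1(R)\to E_1$ as $R\to\infty$, Eq. (19) follows.

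## III. FLUCTUATING KPZ INTERFACE WITH OPEN BOUNDARIES

We consider, for $0\le x\le L$,
$$\partial_tH=\partial_x^2H+(\partial_xH)^2+\omega,\qquad\langle\omega(x,t)\omega(x',t')\rangle=2\delta(x-x')\delta(t-t'). \tag{20}$$
Any other positive coefficient of the nonlinear term only rescales $L$. A negative coefficient corresponds to $H\to-H$.

Boundary conditions are imposed on $Z=e^H$ [18]. They read $\partial_xZ=(u-\frac12)Z$ at $x=0$ and $\partial_xZ=-(v-\frac12)Z$ at $x=L$. The free (Neumann) condition $\partial_xZ=0$ is $u=v=\frac12$. In another common convention the slopes are written as $u$ and $-v$, so that zero slope means $u=v=0$. We cover both readings.

We use two known results.

(i) For all $L>0$ and all real $u,v$, the unique stationary law of the profile is [7,8,9]
$$H(x)-H(0)=\frac{B(x)+X(x)}{\sqrt2}. \tag{21}$$
Here $B$ is a standard Brownian motion. The process $X$ is independent of $B$, and its density with respect to the Wiener measure is proportional to
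$$e^{-\sqrt2\,vX(L)}\left(\int_0^Le^{-\sqrt2X(x)}dx\right)^{-(u+v)}. \tag{22}$$

(ii) As $L\to\infty$, $X(L\tau)/\sqrt L$ converges in law to an excursion if $u,v>0$, and to a meander if $u>0=v$. The case $v>0=u$ follows by reflection. This was predicted in [8] and proved in [10, Theorem 2.5]. The maximum requires convergence in the uniform norm, so Appendix B gives a short direct argument for that form.

## IV. MAXIMAL RELATIVE HEIGHT DISTRIBUTION IN THE STATIONARY REGIME

### A. The scaling limit

Let $h_m=\max H-L^{-1}\int_0^LH\,dx$. The functional (1) is continuous in the uniform norm. By (i) and (ii), the rescaled profile converges to the curve (3) with $\theta=\pi/4$, and its negative converges to the curve (3) with $\theta=3\pi/4$. Hence, for $u,v\ge0$ not both zero,
$$\frac{h_m}{\sqrt L}\longrightarrow h\quad\text{in law},\qquad \theta=\begin{cases}\pi/4&\text{for positive nonlinearity},\\ 3\pi/4&\text{for negative nonlinearity}.\end{cases} \tag{23}$$
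One takes $\kappa=0$ if $u,v>0$, which includes the free case, and $\kappa=1$ if exactly one parameter vanishes. At $u=v=0$ the weight (22) is constant, so $h_m/\sqrt L$ has the $F$-Airy law for every $L$.

Both angles in Eq. (23) are rational multiples of $\pi$. Section II therefore gives every moment of the limit in closed form. Table 1 compares the free KPZ interface with the cases solved in [1].

| Interface | $\theta$ | $\mu_1$ | $\mu_2$ | $-\ln{\rm Prob}(h>z)$, large $z$ |
|---|---|---|---|---|
| Periodic EW or KPZ [1] | $0,\pi$ | $\sqrt{\pi/8}\approx0.627$ | $5/12$ | $6z^2$ |
| Free EW [1] | $\pi/2$ | $\sqrt{2/\pi}\approx0.798$ | $17/24$ | $3z^2/2$ |
| Free KPZ, positive | $\pi/4$ | $\frac2{\sqrt\pi}-\frac{\sqrt\pi}4\approx0.685$ | $8\sqrt2-\frac{173}{16}\approx0.501$ | $3z^2$ |
| Free KPZ, negative | $3\pi/4$ | $\frac2{3\sqrt\pi}+\frac{\sqrt\pi}4\approx0.819$ | not evaluated here | $12z^2/5$ |

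*Table 1. Limiting laws of $h_m/\sqrt L$. All four have the small $z$ behaviour (19).*

The free KPZ law is thus neither Airy nor $F$-Airy. Unlike the periodic law, it depends on the sign of the nonlinearity.

### B. The Airy law at finite size

Define the levelled profile $H^\circ(x)=H(x)-H(0)-\frac xL[H(L)-H(0)]$, and let $h_m^\circ$ be its maximal relative height. We now take $u+v=1$, which includes the free case, and any $L>0$. The argument averages over cyclic shifts, a device used for exponential functionals of bridges by Chaumont, Hobson and Yor [19].

Write $X(x)=\beta_1(x)+\ell x/L$ and $B(x)=\beta_2(x)+\ell'x/L$. Under the Wiener measure, $\beta_1$ and $\beta_2$ are independent Brownian bridges, independent of $(\ell,\ell')$. In particular $H^\circ=(\beta_1+\beta_2)/\sqrt2$ is a standard bridge under that measure. At fixed $(\ell,\ell')$, the weight (22) is proportional to $1/I$, where $I=\int_0^Le^{-\sqrt2X}dx$.

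Extend the bridges periodically and shift both: $\beta_i(x)\to\beta_i(x+\sigma)-\beta_i(\sigma)$. This preserves their joint Wiener law and leaves $h_m^\circ$ unchanged. It turns $I$ into
$$I_\sigma=e^{\sqrt2X(\sigma)}J(\sigma),\qquad J(\sigma)=\int_\sigma^{\sigma+L}e^{-\sqrt2X(x)}dx .$$
Since $X(x+L)=X(x)+\ell$, we have $J'(\sigma)=(e^{-\sqrt2\ell}-1)e^{-\sqrt2X(\sigma)}$ and $J(L)=e^{-\sqrt2\ell}J(0)$. For every path, therefore,
$$\int_0^L\frac{d\sigma}{I_\sigma}=\frac{\ln[J(L)/J(0)]}{e^{-\sqrt2\ell}-1}=\frac{\sqrt2\,\ell}{1-e^{-\sqrt2\ell}}. \tag{24}$$

The right hand side does not depend on the bridges. Averaging over $\sigma$ gives $\langle F(h_m^\circ)/I\rangle=\langle F(h_m^\circ)\rangle\langle1/I\rangle$ for every bounded $F$, at fixed $(\ell,\ell')$. The weight thus has no effect on the law of $h_m^\circ$. Using the result of [1] for the bridge, we obtain
$$\frac{h_m^\circ}{\sqrt L}\ \text{ has the Airy law (2) for all } L>0 \text{ when } u+v=1. \tag{25}$$

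The same calculation shows that $h_m^\circ$ is independent of $H(L)-H(0)$. In particular, $h_m/\sqrt L$ itself is exactly Airy distributed given that the two ends are at the same height.

The limits in Section IV-A depend only on which of $u,v$ vanish. Each of those classes contains a point with $u+v=1$, apart from the Brownian case $u=v=0$. Hence $h_m^\circ/\sqrt L$ converges to the Airy law for all $u,v\ge0$.

## V. CONCLUSION

We have placed the Airy and $F$-Airy laws in a one parameter family and obtained all its moments by an exact recursion. The angles $\pi/4$ and $3\pi/4$ give the scaling law of the maximal height for the KPZ interface with free ends, which was asked for in [1]. At finite size, the Airy law itself survives once the profile is levelled.

Several questions remain open.

- Our solution specifies the distribution through an everywhere convergent moment series. We have not found a sum over Airy zeros like Eq. (2), nor the prefactors of the tails.
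- For the unlevelled height with $u+v>0$, our result concerns only the limit $L\to\infty$. The finite $L$ law would describe the crossover from the $F$-Airy to the wedge-Airy distribution.
- We have not studied the unlevelled height for negative boundary parameters, where the interface has a macroscopic slope.

The open exclusion process in its maximal current phase has the same limiting profile [11]. We therefore expect Table 1 to apply to it, and it would be a convenient system in which to measure these laws.

## APPENDIX A: THE SECOND MOMENT AT $\theta=\pi/4$

Put $k=\cosh\eta$, $m=\sinh\eta$ and $C=\cosh2\eta$. On the curve (11) we have $\xi=\eta-i\pi/4$, $p=k-im$ and $q=\sqrt2k$. Both $p$ and $q$ have positive real part for real $\eta$, so Eq. (12) holds there too. Equation (14) gives
$$g_1=-\frac{a_0'-q/p^2}{4m^2}+\frac{a_0''+2q/p^3}{4im}.$$
With $r=\sqrt2\sinh\xi=-i(k+im)$, the derivatives of Eq. (15) are
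$$a_0'=\frac{2\sqrt2}\pi\Big[\frac{p^2-1}{pr^2}-\frac{2\xi}{p^2r^3}\Big],$$
$$a_0''=\frac{2\sqrt2}\pi\Big[-\frac1{2p^2}-\frac1{2r^2}-\frac2{r^4}-\frac2{p^2r^4}+\xi\Big(\frac4{p^3r^3}+\frac6{pr^5}\Big)\Big].$$

Let $\mathcal A(\xi)=a_1(\sqrt2\cosh\xi)$. Subtracting Eq. (12) at $-\eta$ from Eq. (12) at $\eta$ removes $b_1$ and leaves
$$\mathcal A(\eta-i\pi/4)-\mathcal A(\eta+i\pi/4)=D(\eta), \tag{A1}$$
$$D=i\sqrt2\left\{\frac{4k^2m(C^2+3)}{C^5}-\frac1\pi\left[\frac{C^3+3C^2-6}{mC^4}+2k\eta\Big(\frac1{m^2C^3}+\frac{12}{C^5}\Big)\right]\right\}. \tag{A2}$$
Integrating $\mathcal A(\xi)\coth2\xi$ around the strip $|{\rm Im}\,\xi|\le\pi/4$ gives
$$\mathcal A(0)=\frac1{\pi i}\int_{-\infty}^\infty D(\eta)\tanh2\eta\,d\eta .$$

To evaluate this we use $\int\eta\,d\eta/m=\pi^2/2$ and the following integrals over the real line:
$$J_n=\int\frac{k\,d\eta}{C^n}=\frac\pi{\sqrt2}\binom{2n-2}{n-1}4^{1-n},\qquad K_n=\int\frac{\eta\,m\,d\eta}{C^n}.$$
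One has $K_1=\sqrt2\pi^2/8$. Integrating $\eta\,(k/C^n)'$ by parts gives $2nK_{n+1}=J_n-(2n-1)K_n$. Partial fractions in $C$ then lead to
$$\mathcal A(0)=\frac{2\sqrt2}\pi(J_2+2J_4-3J_6)-\frac{2\sqrt2}{\pi^2}(J_2+3J_3-6J_5+N),$$
where
$$N=\pi^2-4(K_1+K_2+K_3)-2K_4+12(K_5+K_6)=\pi^2-\frac{163}{64}K_1-\frac{1393}{960}\frac\pi{\sqrt2}.$$
The two combinations of the $J_n$ equal $\frac{99}{256}\frac\pi{\sqrt2}$ and $-\frac1{64}\frac\pi{\sqrt2}$. Thus
$$\mathcal A(0)=\frac{131}{64}-2\sqrt2+\frac{44}{15\pi}. \tag{A3}$$

The point $p=0$ is $\xi=i\pi/2$. We reach it by letting $\eta\to i\pi/4$ in Eq. (A1), now with $p=\sqrt2\cosh(\eta+i\pi/4)$. In that neighbourhood
$$C=p\sqrt{2-p^2},\qquad k=\sqrt{\tfrac{1+C}2},\qquad m=i\sqrt{\tfrac{1-C}2},\qquad \eta=\tfrac i2\arccos C .$$
Expanding Eq. (A2), we find
$$D=-\frac1{2p^2}+\frac1{4\sqrt2\,p}-\frac34+\frac{44}{15\pi}+O(p).$$
Therefore
$$a_1(p)=\mathcal A(0)-D+O(p^2)=\frac1{2p^2}-\frac1{4\sqrt2\,p}+\frac{179}{64}-2\sqrt2+O(p).$$

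As a check, the two singular terms agree with Eqs. (7) and (8), with $\nu_1=-\sqrt\pi/4$. By Eq. (8) the constant term equals $(\nu_2-\mu_2)/4$. Since $\nu_2=\frac12(\frac13+\frac5{12})=\frac38$, Eq. (17) follows.

## APPENDIX B: UNIFORM CONVERGENCE OF THE PROFILE

Take $u>0$ and $v\ge0$. Let $t_0$ be the position of the minimum of $X$, and put $R=X-X(t_0)$. The weight (22) equals
$$e^{-\sqrt2[uR(0)+vR(L)]}\,\mathcal I^{-(u+v)},\qquad \mathcal I=\int_0^Le^{-\sqrt2R}dx .$$
Under the Wiener measure, $(t_0,R(0),R(L))$ has density $2f_{R(0)}(t_0)f_{R(L)}(L-t_0)$. Given these values, the two parts of $R$ on either side of $t_0$ are norms of independent three dimensional Brownian bridges [20].

First omit the factor containing $\mathcal I$. The integral $\int e^{-\sqrt2ux}f_x(t)\,dx$ is of order $t^{-1/2}(1+t)^{-1}$, and without the exponential it is proportional to $t^{-1/2}$. There are then two cases.

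- If $v>0$, the quantities $\min(t_0,L-t_0)$, $R(0)$ and $R(L)$ stay bounded in probability. The longer part, rescaled, converges uniformly in law to an excursion.
- If $v=0$, $t_0$ and $R(0)$ stay bounded in probability, and the part to the right of $t_0$ is a meander.

These limits are unchanged if we condition on the shorter part and on the path within a fixed distance $K$ of the low ends of the longer part. The low ends are both ends if $v>0$, and only $t_0$ if $v=0$. Call this information the boundary data.

Now restore $\mathcal I$. At distance $d$ from its nearer end, a three dimensional bridge has density $O(d^{-3/2})$. Points farther than $K$ from both ends of the longer part thus contribute $O(K^{-1/2})$ to the mean of $\mathcal I$. When $v=0$, the contribution of the high end tends to zero in probability. In particular, $\mathcal I$ is bounded in probability.

Also $\mathcal I^{-1}\le\exp(\sqrt2\max R)$, where the maximum is taken over the first unit of length of the longer part, measured from $t_0$. Each moment of $\mathcal I^{-1}$ is therefore bounded for large $L$.

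It follows that $\mathcal I^{-(u+v)}$ has mean bounded away from zero. It also differs from a function of the boundary data by an error whose mean modulus vanishes as $L\to\infty$ and then $K\to\infty$. This factor therefore does not change the limit.
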